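\documentclass[a4paper,11pt]{article}
\usepackage{geometry,booktabs,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\rest}{\succ\text{(rest)}}
\newcommand{\CE}{\textsl{Constructive-Exists}}
\newcommand{\EU}{\textsl{Exact-Unique}}
\newcommand{\Swap}{\textsl{Swap}}
\newcommand{\Reor}{\textsl{Reorder}}
\newcommand{\Acc}{\textsl{DeleteAcceptability}}
\newcommand{\Add}{\textsl{Add}}
\newcommand{\Del}{\textsl{Delete}}
\newcommand{\pCE}[1]{\textsc{Constructive-Exists-#1}}
\newcommand{\pEU}[1]{\textsc{Exact-Unique-#1}}

\begin{document}
\title{\Large\bf Tight Bounds for Bribery and Control in Stable Marriage}
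\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well one can approximate the number of manipulative actions
needed to make a given pair stable in a \textsc{Stable Marriage} instance with
$n$ men and $n$ women. For swaps, Boehmer, Bredereck, Heeger, and Niedermeier
excluded the factor $n^{1-\epsilon}$. We show that it is NP-hard and W[1]-hard
to tell whether $\ell$ swaps suffice or the trivial solution with $2n-2$ swaps
is optimal. For deleting acceptable pairs, we prove an asymptotically optimal
gap of $\ell$ versus $(1-\epsilon)n$. For reordering preference lists, we prove
that the known factor~$2$ is best possible. Under the Exponential Time
Hypothesis, the known $n^{O(\ell)}$-time exact algorithms are optimal as well.
Finally, we answer an open question of Boehmer et al.: making a given matching
the unique stable matching by $\ell$ swaps is W[1]-complete.
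\end{abstract}

\section{Introduction}
An instance of \textsc{Stable Marriage} consists of $n$ men and $n$ women who
rank each other. A matching is stable if no man and woman would both rather be
together than with their partners. This paper is about an outsider who alters
the instance to obtain a desired stable outcome.

Think of a company that uses a stable matching to assign mentors to trainees,
and of a manager who wants one particular mentor to get one particular trainee.
The manager can always talk to these two until they rank each other first.
This takes at most $2n-2$ swaps of neighboring entries in their lists. A few
swaps in the lists of other people may have the same effect, by drawing all
rivals away. Suppose that the manager is told that such a cheap intervention
exists. Can she find anything that is cheaper than the obvious one? We show
that, in the worst case, she cannot efficiently save even a single swap.

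We work in the model of Boehmer, Bredereck, Heeger, and
Niedermeier~\cite{BBHN}, which has the five actions \Swap, \Reor, \Acc, \Del,
and \Add. We study the goals \CE{} (a given pair shall be in some stable
matching) and \EU{} (a given matching shall be the only stable one). The number
of permitted actions is the budget~$\ell$.

\paragraph*{Related Work.}
Boehmer et al.~\cite{BBHN} showed that \CE{} is polynomial-time solvable for
\Del{} and W[1]-hard with respect to $\ell$ for the other four actions. Their
reductions turn a clique of size $k$ into a budget of $\Theta(k^2)$. They
excluded every approximation for \Add{} and an $O(n^{1-\epsilon})$-approximation
in FPT time for \Swap, and they gave a $2$-approximation for \Reor. They proved
no inapproximability for \Reor{} or \Acc. For \EU, they left the parameterized
complexity of \Swap{} and \Del{} undetermined, and posed the former as an open
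question. Later work treats weighted actions~\cite{GJ}, many-to-many
markets~\cite{EGN}, and further goals and \textsc{Stable
Roommates}~\cite{BCK,CS}. To our knowledge, it does not improve these bounds.

The action \Acc{} amounts to minimizing the number of blocking pairs. This
objective has been studied with forced and forbidden pairs~\cite{CM}, with
agents who must be matched~\cite{MS}, and for matchings of prescribed size. In
the last setting, approximation within $n^{1-\epsilon}$ is
NP-hard~\cite{BMM,HIM}, and approximation within any computable function of
the optimum is W[1]-hard~\cite{CRS}.

Several of our ingredients come from this literature. Vertex gadgets that block
each other, and so encode an independent set, appear in work on socially
stable~\cite{AIKMP} and nearly stable~\cite{CSS} matchings. Multiplying blocking
pairs to widen a gap is used in~\cite{BMM,CRS}. Dummy agents with cyclic
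preferences that make swaps expensive, and activation costs for a preference
list, are taken from~\cite{BBHN}.

\paragraph*{Our Contributions.}
Table~\ref{tab} compares our results with those of~\cite{BBHN}. We emphasize
the following points.
\begin{itemize}
\item For \CE, the best achievable approximation factor is $2$ for \Reor{}
(Theorem~\ref{th:reor}) and linear in $n$ for \Acc{} and \Swap{}
(Theorems~\ref{th:acc} and~\ref{th:swap}, Corollary~\ref{cor:ratio}). This holds
in polynomial time and in FPT time, unless FPT${}={}$W[1].
\item For \Swap, the gap reaches the trivial upper bound exactly. Here the
briber may spend more swaps than there are dummy agents in a list, so dummy
agents cannot forbid any individual change. We show instead that they confine
the expensive changes to a constant number of places.
\item All our reductions for \CE{} have budget $O(k)$. This gives tight running
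time bounds under the Exponential Time Hypothesis (Corollary~\ref{cor:eth}).
\item \pEU{Swap} is W[1]-complete (Theorems~\ref{th:uni} and~\ref{th:member}),
and \pEU{Delete} is W[2]-hard (Proposition~\ref{pr:del}). These were the last
two of the fifteen problems of~\cite{BBHN} whose fixed-parameter tractability
was left undecided there.
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
 & Hardness in \cite{BBHN} & Hardness here & Upper bound\\
\midrule
\multicolumn{4}{l}{\CE}\\
\Swap & factor $O(n^{1-\epsilon})$ & $\ell$ vs.\ $2n-2$ & cost $2n-2$\\
\textsl{DeleteAccept.} & exact solution & $\ell$ vs.\ $(1-\epsilon)n$
 & cost $\OPT+n-1$ (Pr.~\ref{pr:add})\\
\Reor & exact solution & factor $2-\epsilon$ & factor $2$ \cite{BBHN}\\
these and \Add & time $n^{o(\sqrt\ell)}$ (implicit) & time $n^{o(\ell)}$
 & time $n^{O(\ell)}$ \cite{BBHN}\\
\midrule
\multicolumn{4}{l}{\EU}\\
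\Swap & NP-hard & W[1]-hard & in W[1] (Th.~\ref{th:member})\\
\Del & NP-hard & W[2]-hard & in XP \cite{BBHN}\\
\bottomrule
\end{tabular}
\caption{Old and new bounds. The entry ``$\ell$ vs.\ $x$'' means that it is
NP-hard and W[1]-hard to distinguish $\OPT\le\ell$ from $\OPT\ge x$.}
\label{tab}
\end{table}

\paragraph*{Organization of the Paper.}
Section~\ref{se:prel} fixes notation and lists the known results that we use.
Section~\ref{se:ce} deals with \CE{} and Section~\ref{se:eu} with \EU. In both,
lower bounds come first and algorithms second. Section~\ref{se:conc} states
what remains open.

\section{Preliminaries and First Observations}\label{se:prel}

\subsection{Parameterized Complexity}
We write $[k]=\{1,\dots,k\}$, and $\omega(G)$ for the clique number of a
graph~$G$. The letter $f$ always stands for an arbitrary computable function,
and ETH is the Exponential Time Hypothesis. A \emph{$\rho$-approximation in FPT
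time} receives an instance and a budget $\ell$, runs in $f(\ell)n^{O(1)}$ time,
and returns a solution of cost at most $\rho\ell$ whenever one of cost at most
$\ell$ exists. We rely on the following results, where $N=|V(G)|$.
\begin{enumerate}
\item[(F1)] Deciding whether $\omega(G)\ge k$ is NP-hard and W[1]-hard with
respect to $k$~\cite{DF}. Under ETH, it has no $f(k)N^{o(k)}$-time
algorithm~\cite{CHKX}.
\item[(F2)] Let $\epsilon\in(0,1)$. Unless FPT${}={}$W[1], no
$f(k)N^{O(1)}$-time algorithm distinguishes $\omega(G)\ge k$ from
$\omega(G)<\epsilon k$~\cite{Lin}. Approximating $\omega(G)$ within
$N^{1-\epsilon}$ is NP-hard~\cite{Zuck}.
\item[(F3)] In \textsc{Partitioned Subgraph Isomorphism}, we get a graph $H$ on
$[h]$ and a graph $G$ with a vertex partition $V_1,\dots,V_h$. We seek
$v_i\in V_i$ with $\{v_i,v_j\}\in E(G)$ for all $\{i,j\}\in E(H)$. The problem
is W[1]-hard with respect to $k=|E(H)|$. Under ETH, it has no
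$f(k)N^{o(k/\log k)}$-time algorithm~\cite{Marx}.
\item[(F4)] A problem with parameter $\ell$ is in W[1] if a nondeterministic
random access machine decides it as follows, for some computable $f$ and
polynomial $p$. On input $x$, the number of steps, the register addresses, and
the stored numbers are at most $f(\ell)p(|x|)$. All nondeterministic steps, each
of which guesses one number, are among the last $f(\ell)$ steps~\cite{CFG}.
\end{enumerate}

\subsection{Stable Marriage}
In a \textsc{Stable Marriage} (SM) instance, each of $n$ men and $n$ women
strictly ranks all agents of the other gender. In an instance with incomplete
lists (SMI), only some pairs are \emph{acceptable}, each agent ranks its
acceptable partners, and matchings use acceptable pairs only. An acceptable pair
\emph{blocks} a matching $M$ if each of its agents is unassigned or prefers the
other one to its partner. A matching is \emph{stable} if no pair blocks it, and
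\emph{complete} if it assigns all agents. We write $M(a)$ for the partner
of~$a$. Stable matchings of SM instances are complete.

A set inside a preference list stands for its elements in an arbitrary order,
and ``(rest)'' stands for all agents not listed so far.

Let $M$ be a complete matching, and let $C(a)$ be the set of agents $b$ who
prefer $a$ to $M(b)$. The \emph{successor graph} of $M$ has the agents as
vertices. If $C(a)\neq\emptyset$, then it has an arc from $a$ to $M(b)$, where
$b$ is $a$'s favorite in $C(a)$. It has no other arcs. If $M$ is stable, then
the cycles of this graph are the rotations exposed in $M$, for either gender.
This gives the following standard fact~\cite[Section~2.5]{GI}.
\begin{enumerate}
\item[(F5)] A stable matching of an SM instance is the unique stable matching if
and only if its successor graph is acyclic.
\end{enumerate}

\subsection{Manipulative Actions and Goals}
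A \Swap{} exchanges two neighboring entries of one list. A \Reor{} replaces one
list by an arbitrary one. A \Acc{} makes one pair unacceptable. A \Del{} removes
one agent. For \Add, some agents of the SM instance are initially absent, and an
action makes one of them present.

In \pCE{$\mathcal X$}, we get an SM instance, a pair $\{m^*,w^*\}$, and a
budget~$\ell$. We ask whether $\{m^*,w^*\}$ belongs to some stable matching
after at most $\ell$ actions of type~$\mathcal X$. As in~\cite{BBHN}, the action
\Reor{} must not be applied to $m^*$ or~$w^*$. We call $m^*$ and $w^*$ the
\emph{targets}, and write $\OPT$ for the least number of actions that suffices.

In \pEU{$\mathcal X$}, we get a complete matching $M^*$ in place of the pair,
and $M^*$ has to become the unique stable matching. For \Del, the unique stable
matching has to be a subset of~$M^*$.

A swap changes the relative order of exactly one pair of entries. This has the
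following consequence.
\begin{observation}\label{ob:swap}
Let $b$ be $\delta$ positions above $b'$ in some list. To bring $b'$ above $b$,
one has to swap $b$ with $b'$, and every agent between them with $b$ or~$b'$. In
particular, at least $\delta$ swaps in this list are needed.
\end{observation}

\section{\CE}\label{se:ce}
We first build one SMI instance from a \textsc{Clique} instance and then embed it
in a different way for each action. The matching algorithms follow in
Section~\ref{se:alg}.

\subsection{A Framework for Computational Hardness}
Let $(G_0,k)$ be an instance of \textsc{Clique}. Let $G$ have the vertex set
$V=V_1\cup\dots\cup V_k$ with $V_i=V(G_0)\times\{i\}$, where $(u,i)$ and $(v,j)$
are adjacent if $i\ne j$ and $\{u,v\}\in E(G_0)$. Then
$\omega(G)=\min\{\omega(G_0),k\}$. Two vertices of $G$ \emph{conflict} if they
are distinct and non-adjacent. Distinct vertices of one class $V_i$ always
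conflict.

For $r\ge1$, the SMI instance $J_r$ has the following \emph{core agents}. For
each $i\in[k]$, there are two \emph{selectors}, a man $s_i$ and a woman~$t_i$.
For each $v\in V$ and $-r\le j\le r$, there are a man $m_v^j$ and a
woman~$w_v^j$. For $v\in V_i$, we also write $m_v^{-r-1}:=s_i$ and
$w_v^{r+1}:=t_i$. Let
\begin{align*}
U_v&=\{m_u^j: u\text{ conflicts with }v,\ 1\le j\le r\},\\
W_v&=\{w_u^{-j}: u\text{ conflicts with }v,\ 1\le j\le r\}.
\end{align*}
The preferences are as follows, for $1\le j\le r$:
\begin{align*}
s_i&: \{w_v^{-r}:v\in V_i\}, & t_i&: \{m_v^{r}:v\in V_i\},\\
m_v^{-j}&: w_v^{-j+1}\succ w_v^{-j}, & w_v^{j}&: m_v^{j-1}\succ m_v^{j},\\
m_v^0&: w_v^0\succ w_v^1, & w_v^0&: m_v^0\succ m_v^{-1},\\
m_v^{j}&: w_v^j\succ W_v\succ w_v^{j+1}, &
w_v^{-j}&: m_v^{-j}\succ U_v\succ m_v^{-j-1}.
\end{align*}
The two columns are exchanged by the \emph{mirror symmetry}
$m_v^j\leftrightarrow w_v^{-j}$, $s_i\leftrightarrow t_i$.

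There are three kinds of acceptable pairs: the \emph{straight} pairs
$\{m_v^j,w_v^j\}$, the \emph{shifted} pairs $\{m_v^{j-1},w_v^j\}$ for
$-r\le j\le r+1$, and the \emph{conflict} pairs, which stem from the sets $U_v$
and~$W_v$. The straight pair $\{m_v^0,w_v^0\}$ is the \emph{center} of~$v$. Its
agents rank each other first, so it blocks every matching that does not contain
it.

The idea is that selecting $v$ means using its shifted pairs. This assigns two
selectors and costs one blocking pair, whereas selecting two conflicting
vertices costs at least $r^2$ blocking pairs. For a clique $K$ of $G$, let $M_K$
consist of the shifted pairs of all $v\in K$ and the straight pairs of all
$v\notin K$.

\begin{lemma}\label{le:yes}
The matching $M_K$ assigns all agents except the selectors of the classes that
miss~$K$. Its blocking pairs in $J_r$ are the centers of the vertices in~$K$.
\end{lemma}
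\begin{proof}
The first claim holds because $K$ has at most one vertex per class. Every
acceptable pair outside $M_K$, other than a center, contains an agent who has
its top choice. For a shifted pair $\{m_v^{j-1},w_v^j\}$ with $v\notin K$, this
is the woman if $j\le0$ and the man if $j\ge1$. For a straight pair
$\{m_v^j,w_v^j\}$ with $v\in K$, it is the man if $j<0$ and the woman if $j>0$.
A conflict pair contains an agent of a vertex outside $K$, and this agent has
its top choice.
\end{proof}

A matching \emph{shifts the left of $v$} if it contains $\{m_v^{j-1},w_v^j\}$ for
all $-r\le j\le0$. It \emph{shifts the right of $v$} if it contains these pairs
for all $1\le j\le r+1$.

\begin{lemma}\label{le:no}
Let $M$ be a matching of $J_r$.
\begin{enumerate}
\item[(a)] If $M$ shifts the left of $u$ and the right of $v$, and $u$ conflicts
with $v$, then all $r^2$ pairs $\{m_v^j,w_u^{-j'}\}$ with $j,j'\in[r]$ block~$M$.
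\item[(b)] Let $P$ be a path in $M\triangle M_\emptyset$ between two distinct
selectors. Then its ends are some $s_i$ and $t_{i'}$, and $M$ shifts the left of
some $u\in V_i$ and the right of some $v\in V_{i'}$. The centers of $u$ and $v$
lie on $P$ and block~$M$.
\item[(c)] If $\omega(G)<k$ and $M$ is complete, then $M$ has at least $r^2$
blocking pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) All these agents are matched to their last choices.

(b) Selectors are unassigned in $M_\emptyset$. So $P$ begins and ends with a pair
of $M$, and its ends have different genders. Starting at $s_i$, the path visits
$w_u^{-r}$ for some $u\in V_i$. From each woman $w_u^j$ it continues along the
straight pair to~$m_u^j$. If $j<0$, then the only other acceptable partner of
$m_u^j$ is $w_u^{j+1}$. Hence $M$ shifts the left of $u$, and the center of $u$
lies on $P$ and is not in~$M$. The claim for $v$ follows by mirror symmetry.

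(c) As $M$ is complete, the selectors are exactly the agents of degree one in
$M\triangle M_\emptyset$. By~(b), for every $i$, the matching $M$ shifts the left
of some $u_i\in V_i$ and the right of some $v_i\in V_i$. If no $u_i$ conflicted
with any $v_{i'}$, then $u_i=v_i$ for all $i$, and these $k$ vertices would form
a clique. So (a) applies.
\end{proof}

The \emph{completion} of an SMI instance is the following SM instance. We add
$m^*$ and $w^*$, who rank each other last. Every other agent ranks first its old
list, then the target of the other gender, and then the rest. If a matching
contains $\{m^*,w^*\}$, then every other agent without a partner from its old
list forms a blocking pair with a target.

\subsubsection{\Add}
Boehmer et al.\ already exclude every approximation for this action, so we only
make the budget linear in~$k$. Remove the centers from the acceptable pairs of
$J_1$ and take the completion. The initially absent agents are $m_v^0$ and
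$w_v^0$ for $v\in V$.

\begin{lemma}\label{le:add}
If $\omega(G)=k$, then $\OPT\le 2k$. Otherwise, there is no solution.
\end{lemma}
\begin{proof}
Let $K$ be a clique of size $k$. Add $m_v^0$ and $w_v^0$ for $v\in K$. Take
$M_K$, drop the centers of the other vertices, and insert $\{m^*,w^*\}$. Every
present core agent has a partner from its old list. So a blocking pair would be
a pair of $J_1$ that blocks $M_K$ and is not a center. By Lemma~\ref{le:yes},
there is none.

Conversely, let $M$ be stable after some additions, with $\{m^*,w^*\}\in M$. For
each $i$, it matches $s_i$ to some $w_{u_i}^{-1}$ and $t_i$ to some
$m_{v_i}^{1}$ with $u_i,v_i\in V_i$. If $u_i$ conflicted with $v_{i'}$, then
$\{m^1_{v_{i'}},w^{-1}_{u_i}\}$ would block~$M$. Thus $u_i=v_i$ for all $i$, and
these vertices form a clique.
\end{proof}

\subsubsection{\Reor}
We use the completion of $J_r$ with $r=2k$. Each of the $2k$ selectors can be
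dealt with by one action. Selecting a vertex deals with two selectors at once,
and we show that there is no other way to save.

\begin{lemma}\label{le:reor}
In this instance, $\OPT=2k-\omega(G)$.
\end{lemma}
\begin{proof}
Let $K$ be a clique. Extend $M_K$ by $\{m^*,w^*\}$ and by $\{s_i,t_i\}$ for every
class $V_i$ that misses~$K$. Let these $2(k-|K|)$ selectors and the men $m_v^0$
with $v\in K$ rank their partners first. All other core agents have partners
from their old lists, so the matching is stable by Lemma~\ref{le:yes}. We have
used $2k-|K|$ actions.

Conversely, let $M\ni\{m^*,w^*\}$ be stable after reordering the lists of a set
$X$ of core agents. We may assume $|X|<2k$. Let $M'$ consist of the pairs of $M$
that are acceptable in~$J_r$. Every core agent outside $X$ is assigned in $M'$,
as it would otherwise block with a target. Consequently, every pair that blocks
$M'$ in $J_r$ meets~$X$.

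Consider a component of $M'\triangle M_\emptyset$ that contains a selector. It
is a path, possibly a single agent, and selectors occur only at its ends.
\begin{itemize}
\item Suppose that it contains one selector. Then either it is this selector
alone, or its other end is incident only to a pair of~$M_\emptyset$. In both
cases, it contains an agent unassigned in $M'$, hence an agent of~$X$.
\item Suppose that it contains two selectors. Take $u$ and $v$ from
Lemma~\ref{le:no}(b). Both centers meet~$X$. So the path contains an agent of
$X$, and it contains two unless $u=v$.
\end{itemize}
Let $K$ be the set of vertices that occur as $u=v$ in the second case. Different
paths give different vertices, so $|X|\ge 2k-|K|$. The matching $M'$ shifts both
sides of every vertex of~$K$. If two of them conflicted, then by
Lemma~\ref{le:no}(a) the set $X$ would cover all edges of a complete bipartite
graph $K_{r,r}$. This is impossible as $|X|<r$. Hence $K$ is a clique.
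\end{proof}

\begin{theorem}\label{th:reor}
Let $\epsilon\in(0,1)$. Unless FPT${}={}$W[1], \pCE{Reorder} has no
$(2-\epsilon)$-approximation in FPT time. Unless P${}={}$NP, no polynomial-time
algorithm guarantees cost at most $(2-\epsilon)\OPT$, and none guarantees cost at
most $2\OPT-\OPT^{\epsilon}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:reor}, $\omega(G_0)\ge k$ gives $\OPT=k$, and
$\omega(G_0)<\epsilon k$ gives $\OPT>(2-\epsilon)k$. So (F2) yields the first
claim.

For the second claim, run the algorithm for every $k\le N=|V(G_0)|$, and let
$c_k$ be the cost that it returns. Then $\alpha=\max_k(2k-c_k)$ is at most
$\omega(G_0)$. The run with $k=\omega(G_0)$ shows
$\alpha\ge\epsilon\,\omega(G_0)$ or $\alpha\ge\omega(G_0)^\epsilon$,
respectively. So $\alpha$ approximates $\omega(G_0)$ within $1/\epsilon$ or
$N^{1-\epsilon}$, and (F2) applies.
\end{proof}

\subsubsection{\Acc}
A matching becomes stable exactly when all its blocking pairs are deleted. Thus
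$\OPT$ is the least number of blocking pairs of a matching that contains
$\{m^*,w^*\}$. The completion of $J_r$ would charge only one blocking pair with a
target for ignoring a selector. We attach a gadget that raises this price to
almost~$n$.

Take $J_r$ and the targets, let $D=r^2$, and add men $d_1,\dots,d_D$ and women
$e_1,\dots,e_D$. Writing $L(a)$ for the list of a core agent $a$ in $J_r$, the
preferences are:
\begin{align*}
\text{core man }m&: L(m)\succ e_1\succ\dots\succ e_D\rest,\\
\text{core woman }w&: L(w)\rest,\\
d_j&: e_j\succ w^*\succ e_{j+1}\succ\dots\succ e_D\rest,\\
e_j&: \{\text{core men}\}\succ d_1\succ\dots\succ d_D\succ m^*.
\end{align*}
The man $m^*$ ranks $w^*$ first, and $w^*$ ranks $m^*$ last.

\begin{lemma}\label{le:acc}
If $\omega(G)=k$, then $\OPT\le k$. Otherwise, $\OPT\ge r^2$.
\end{lemma}
\begin{proof}
For a clique $K$ of size $k$, extend $M_K$ by $\{m^*,w^*\}$ and all pairs
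$\{d_j,e_j\}$. The men $m^*$ and $d_j$ have their top choices, and a core man
$m$ prefers only women of $L(m)$ to his partner. By Lemma~\ref{le:yes}, there
are $k$ blocking pairs.

Now let $\omega(G)<k$ and $\{m^*,w^*\}\in M$. If every core man $m$ has a partner
from $L(m)$, then $M$ contains a complete matching of $J_r$, and
Lemma~\ref{le:no}(c) applies. Otherwise, let $d_0$ denote a core man without
such a partner. We find one blocking pair for each $j\in[D]$.

If $\{d_j,e_j\}\notin M$, then $\{d_j,w^*\}$ blocks. So let $\{d_j,e_j\}\in M$.
Among the $j$ men $d_0,\dots,d_{j-1}$, some $d_i$ is matched to none of
$e_1,\dots,e_{j-1}$. He is not matched to $w^*$ or $e_j$ either. Hence he is
unassigned or prefers $e_j$ to his partner. Since $e_j$ prefers $d_i$ to $d_j$,
the pair $\{d_i,e_j\}$ blocks. The $D$ pairs found in this way are distinct.
\end{proof}

\begin{theorem}\label{th:acc}
For every $\epsilon\in(0,\frac12]$, it is NP-hard and W[1]-hard with respect to
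$\ell$ to distinguish instances of \pCE{DeleteAcceptability} with $\OPT\le\ell$
from those with $\OPT\ge(1-\epsilon)n$.
\end{theorem}
\begin{proof}
Let $\ell=k$ and choose any $r\ge5|V|/\epsilon$. Then
\[
n-r^2=(2r+1)|V|+k+1\le5r|V|\le\epsilon r^2\le\epsilon n.
\]
The claim follows from Lemma~\ref{le:acc} and~(F1).
\end{proof}

\subsubsection{\Swap}
Take $30$ disjoint copies of $J_1$. They contain $n_0=30(3|V|+k)$ core men. Fix
any $D>n_0$. Add the targets, as well as \emph{dummy} men $d_i$ and women $e_i$
for $i\in\mathbb Z_{3D}$. Then $n=n_0+3D+1\le4D$. The dummies have the cyclic
preferences of \cite[Lemma~7]{BBHN}:
\[
d_i: e_i\succ e_{i+1}\succ\dots\succ e_{i-1}\rest,\qquad
e_i: d_i\succ d_{i+1}\succ\dots\succ d_{i-1}\rest.
\]
Split the dummy women into three \emph{blocks} $B_1,B_2,B_3$ of size~$D$. Within
each copy, the men have the following lists, where $v\in V_i$:
\begin{align*}
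s_i&: \{w_u^{-1}:u\in V_i\}\succ w^*\succ B_1\rest,\\
m_v^{-1}&: w_v^0\succ B_1\succ w_v^{-1}\succ w^*\succ B_2\rest,\\
m_v^0&: w_v^0\succ w_v^1\succ w^*\succ B_1\rest,\\
m_v^1&: w_v^1\succ B_1\succ W_v\succ B_2\succ t_i\succ w^*\succ B_3\rest.
\end{align*}
The lists of the core women are the mirror images, with $m^*$ and three blocks
of dummy men. The list of $m^*$ begins with the $15k$ women $t_i$ of the copies
$1,\dots,15$ and ends with~$w^*$. The list of $w^*$ begins with the $15k$ men
$s_i$ of the copies $16,\dots,30$ and ends with~$m^*$.

\begin{lemma}\label{le:swapyes}
If $\omega(G)=k$, then $\OPT\le30k$.
\end{lemma}
\begin{proof}
Let $K$ be a clique of size $k$. Use $M_K$ in every copy, together with
$\{m^*,w^*\}$ and all pairs $\{d_i,e_i\}$. Dummies have their top choices, and
every core agent prefers its partner to the target and to the rest. So by
Lemma~\ref{le:yes}, only the $30k$ centers of the vertices of $K$ block. For
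each of them, swap the first two entries in the list of~$m_v^0$.
\end{proof}

For the converse, fix a sequence of swaps and a matching $M\ni\{m^*,w^*\}$ that
is stable afterwards. A core agent or dummy is \emph{heavy} if more than $D$
swaps are made in its list. A copy is \emph{clean} if none of its agents is heavy
or matched to a dummy.

\begin{lemma}\label{le:heavy}
If there are $h$ heavy agents, then at most $2h$ copies are not clean.
\end{lemma}
\begin{proof}
Let $p$ dummy men be matched to core women. As $M$ is complete, $p$ dummy women
are matched to core men. It suffices to find $p$ heavy dummies.

Call a dummy \emph{far} if, in its original list, its partner is more than $D$
positions below its top choice. The $2p$ dummies with core partners are far.
Let $b$ be the number of indices $i$ with $\{d_i,e_i\}\notin M$. Then $M$ has
$b-p$ pairs $\{d_i,e_j\}$ with $i\ne j$. In such a pair, the two distances
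$(j-i)\bmod 3D$ and $(i-j)\bmod 3D$ add up to $3D$, so one of the two agents is
far. Hence at least $b+p$ of the $2b$ dummies with these indices are far. It
follows that, for at least $p$ indices $i$, both $d_i$ and $e_i$ are far. Since
$\{d_i,e_i\}$ does not block, one of the two is heavy by
Observation~\ref{ob:swap}.
\end{proof}

A core agent is \emph{served} if $M$ matches it along an acceptable pair of its
copy of~$J_1$.

\begin{lemma}\label{le:clean}
Suppose that $x$ of the women $t_1,\dots,t_k$ of a clean copy are served. Then at
least $x$ swaps are made in the lists of this copy. If $x=k$, then $\omega(G)=k$.
The same holds for the men $s_1,\dots,s_k$.
\end{lemma}
\begin{proof}
All agents of the copy have core agents as partners. By
Observation~\ref{ob:swap}, two entries of their lists that are separated by a
block keep their order. In particular, an agent who is not served prefers all
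its acceptable partners from $J_1$ to its partner in~$M$.

Call $v$ \emph{broken} if its center is not in~$M$. This requires a swap in the
list of $m_v^0$ or~$w_v^0$. We determine the pairs of $M$ at each vertex.
\begin{itemize}
\item Let $v$ be broken. If $\{m_v^{-1},w_v^0\}\notin M$, then $w_v^0$ is not
served. As $m_v^{-1}$ prefers her to every other core woman, this pair would
block. So $M$ contains $\{m_v^{-1},w_v^0\}$ and, by symmetry, $\{m_v^0,w_v^1\}$.
\item Let $v$ not be broken. If $\{m_v^{-1},w_v^{-1}\}\notin M$, then $m_v^{-1}$
is not served. As $w_v^{-1}$ prefers him to every other core man, this pair
would block. So $M$ contains $\{m_v^{-1},w_v^{-1}\}$ and, by symmetry,
$\{m_v^1,w_v^1\}$.
\end{itemize}
Thus a served woman $t_i$ is matched to $m_{v_i}^1$ for a broken vertex
$v_i\in V_i$. This proves the first claim.

Let $R$ be the set of broken $v$ for which $m_v^1$ is in no conflict pair
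of~$M$. Let $L$ be the set of broken $u$ for which $w_u^{-1}$ is in no conflict
pair of~$M$. Each conflict pair of $M$ joins some $m_v^1$ to some $w_u^{-1}$ with
$u$ and $v$ broken, so $|L|=|R|$. For $u\in L$ and $v\in R$, each of $w_u^{-1}$
and $m_v^1$ is matched to a selector or not served. If $u$ and $v$ conflicted,
then these two agents would block. So no vertex of $L$ conflicts with a vertex
of~$R$.

Now let $x=k$. Then $v_1,\dots,v_k\in R$. A vertex of $L\cap V_i$ does not
conflict with $v_i$ and therefore equals~$v_i$. Since $|L|=|R|\ge k$, we get
$L=\{v_1,\dots,v_k\}\subseteq R$, so this set is a clique. The statement for the
men follows by mirror symmetry.
\end{proof}

\begin{lemma}\label{le:swapno}
If $\omega(G)<k$, then $\OPT=2n-2$.
\end{lemma}
\begin{proof}
Moving the targets to the top of each other's lists takes $2n-2$ swaps. Suppose
that our fixed sequence is shorter. Since $2n-2<8D$, there are at most $7$ heavy
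agents. By Lemma~\ref{le:heavy}, at most $14$ copies are not clean.

Let $\sigma$ and $\tau$ be the numbers of swaps in the lists of $m^*$ and $w^*$.
Put $x=\max\{0,n-1-\sigma\}$ and $y=\max\{0,n-1-\tau\}$. By
Observation~\ref{ob:swap}, $m^*$ still prefers the first $x$ women of his
original list to~$w^*$. If such a woman belongs to a clean copy, then she is
served, since otherwise she would block with~$m^*$. One of the copies
$1,\dots,15$ is clean, and by Lemma~\ref{le:clean} one of its women $t_i$ is not
served. Hence $x<15k$, and likewise $y<15k$.

The number of swaps outside the lists of the targets is less than
\[
2n-2-\sigma-\tau\le x+y<30k<D.
\]
So no agent is heavy, and by Lemma~\ref{le:heavy} all copies are clean. The first
$x$ women of $m^*$ are thus served selectors of the copies $1,\dots,15$, and the
first $y$ men of $w^*$ are served selectors of the copies $16,\dots,30$. By
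Lemma~\ref{le:clean}, at least $x+y$ swaps are made in the lists of core agents.
This is a contradiction.
\end{proof}

Lemmas~\ref{le:swapyes} and~\ref{le:swapno} with $\ell=30k$, together with (F1),
give our main result.

\begin{theorem}\label{th:swap}
Every instance of \pCE{Swap} has $\OPT\le2n-2$. It is NP-hard and W[1]-hard with
respect to $\ell$ to distinguish instances with $\OPT\le\ell$ from those with
$\OPT=2n-2$.
\end{theorem}

\subsubsection{Consequences}
All four reductions run in polynomial time and have budget at most $30k$. So
(F1) shows that the $n^{O(\ell)}$-time algorithms of~\cite{BBHN} are optimal up
to the constant in the exponent.

\begin{corollary}\label{cor:eth}
Under ETH, \CE{} has no $f(\ell)n^{o(\ell)}$-time algorithm for any of the actions
\Add, \Reor, \Acc, and \Swap.
\end{corollary}

\begin{corollary}\label{cor:ratio}
Consider \CE{} for \Swap{} or \Acc.
\begin{enumerate}
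\item[(a)] Unless FPT${}={}$W[1], there is no $(n/g(n))$-approximation in FPT time
for any computable, nondecreasing, and unbounded function~$g$.
\item[(b)] Under ETH, no algorithm computes, given $q\le n$, an
$(n/q)$-approximation in $f(q)n^{o(q)}$ time.
\end{enumerate}
\end{corollary}
\begin{proof}
Use Theorem~\ref{th:swap}, or Theorem~\ref{th:acc} with $\epsilon=1/3$. The
constructed instance has $\OPT\le30k$ if $\omega(G)=k$, and $\OPT>n/2$ otherwise.
An approximation within the factor $n/(60k)$ separates these cases. By
increasing $D$ or $r$, we can reach $n\ge n_1$ for any prescribed $n_1$, in time
polynomial in $|V|+n_1$. For~(a), take the least $n_1$ with $g(n_1)\ge60k$, which
is a computable function of~$k$. For~(b), take $n_1=q=60k$. In both cases,
(F1) finishes the proof.
\end{proof}

\subsection{Polynomial-Time Algorithms}\label{se:alg}
The $2$-approximation of \cite[Proposition~2]{BBHN} matches
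Theorem~\ref{th:reor}. Two simple algorithms show that Theorem~\ref{th:acc} and
Corollary~\ref{cor:ratio} are tight, too.

\begin{proposition}\label{pr:add}
For \pCE{DeleteAcceptability}, a solution of cost at most
$\min\{\OPT+n-1,\,2n-2\}$ can be found in $O(n^2)$ time.
\end{proposition}
\begin{proof}
Compute a stable matching of the instance without the targets~\cite{GS}, and add
$\{m^*,w^*\}$ to obtain~$M'$. Every blocking pair of $M'$ consists of a target
and one of the $2n-2$ other agents.

Let $M\ni\{m^*,w^*\}$ have $\OPT$ blocking pairs. We may assume that $M$ is
complete, as pairing up unassigned agents creates no blocking pair. None of the
other $n-1$ pairs of $M$ blocks~$M'$. So each of them contains an agent who is at
least as well off in $M'$ as in~$M$. If one of these $n-1$ agents blocks $M'$
with a target, then the same pair blocks~$M$. The remaining $n-1$ agents
contribute at most one blocking pair each.
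\end{proof}

\begin{observation}
For \Swap{} and \Acc{} and every $q\in[n]$, an $(n/q)$-approximation for \CE{} can
be computed in $n^{O(q)}$ time.
\end{observation}
\begin{proof}
Try all sequences of at most $2q$ actions. Whether a pair is in some stable
matching can be tested in polynomial time~\cite{GI}. If no sequence works, then
$\OPT>2q$, and we return a solution of cost at most $2n-2<(n/q)\OPT$.
\end{proof}

\section{\EU}\label{se:eu}
For \Reor{} and \Add, one action can destroy many rotations, which makes \EU{}
W[2]-hard~\cite{BBHN}. A swap changes only a constant number of arcs of the
successor graph. We show that the problem is nevertheless W[1]-hard, and that
this locality puts it into W[1].

\subsection{Hardness Results}
We reduce \textsc{Partitioned Subgraph Isomorphism} to \pEU{Swap}. The successor
graph will have a single cycle. The briber has to open it into a path that
spells out a walk in~$G$. The first use of a vertex of $G$ costs one extra swap,
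which forces the walk to be consistent.

Components of $H$ can be solved separately. So assume that $H$ is connected with
at least one edge, and that no class $V_i$ is empty. Fix a walk $i_1,\dots,i_T$
in $H$ that uses every edge, with $T\le2|E(H)|+1$. The budget is $\ell=2T+h$.

We first define a set of \emph{nodes} with two partial maps $\nxt$ and $\alt$.
There are a start node $z$, an end node $o$, a \emph{hub} $y_v$ for each
$v\in V(G)$, and a \emph{gate} $x_{t,v}$ for each $t\in[T]$ and $v\in V_{i_t}$.
For $S=\{v_1,\dots,v_p\}\subseteq V_{i_t}$, a \emph{menu} for $(t,S)$ consists of
new nodes $c_1,\dots,c_p$, called \emph{switches}, with
\[
\nxt(c_a)=c_{a+1}\ \ (a<p),\qquad \nxt(c_p)=z,\qquad \alt(c_a)=x_{t,v_a}.
\]
Its \emph{entry} is $c_1$, or $z$ if $S$ is empty. The remaining values are:
\begin{itemize}
\item $\nxt(z)$ is the entry of a menu for $(1,V_{i_1})$;
\item $\nxt(x_{t,v})=y_v$ and $\nxt(y_v)=z$;
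\item for $t<T$, $\alt(x_{t,v})$ is the entry of a new menu for
$(t+1,N_G(v)\cap V_{i_{t+1}})$;
\item $\alt(x_{T,v})=o$.
\end{itemize}

For each node $x$, we create a pair $\{m_x,w_x\}$ of~$M^*$. We also put $2\ell$
dummy pairs into~$M^*$. A dummy ranks first its partner, then the other dummies,
and then the rest. Split the dummy men into sets $A$ and $A'$ of size $\ell$, fix
$d\in A'$, and let $B$ be a set of $\ell$ dummy women. Let $P_x$ be the set of
men $m_{x'}$ with $\nxt(x')=x$ or $\alt(x')=x$. The preferences are:
\begin{align*}
m_x&: w_x\succ w_{\nxt(x)}\rest &&\text{if $x$ is $z$ or a hub,}\\
m_x&: w_x\succ w_{\nxt(x)}\succ w_{\alt(x)}\rest &&\text{if $x$ is a switch,}\\
m_x&: w_x\succ w_{\nxt(x)}\succ B\succ w_{\alt(x)}\rest
 &&\text{if $x$ is a gate,}\\
m_o&: w_o\rest,\\
w_x&: P_x\succ d\succ m_x\succ A\rest &&\text{if $x$ is a hub,}\\
w_x&: P_x\succ A'\succ m_x\succ A\rest &&\text{otherwise.}
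\end{align*}
We write $x\to x'$ if the successor graph of $M^*$ has an arc from $m_x$
to~$m_{x'}$. Initially, $x\to\nxt(x)$ holds for all $x\ne o$, and $m_o$ has no
outgoing arc.

\begin{lemma}\label{le:uni1}
If the \textsc{Partitioned Subgraph Isomorphism} instance has a solution, then
$\ell$ swaps make $M^*$ the unique stable matching.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_h$ be a solution and put $u_t=v_{i_t}$. For each $i\in[h]$, move
the partner of $w_{y_{v_i}}$ to the top of her list. This takes
$1+|\{t:i_t=i\}|$ swaps for $i$, hence $h+T$ swaps in total. It redirects exactly
the gates $x_{t,u_t}$ from $\nxt$ to $\alt$.

The menu entered from $z$ contains a switch whose $\alt$-value is $x_{1,u_1}$.
For $t>1$, the menu entered from $x_{t-1,u_{t-1}}$ contains a switch whose
$\alt$-value is $x_{t,u_t}$. Redirect these $T$ switches by swapping the second
and third entries in the lists of their men.

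All men still have their top choices. So $M^*$ is stable, and no arc leaves a
woman. No arc enters a dummy man, since the dummy women have their top choices.
The walk from $z$ passes through all redirected nodes and ends in~$o$. Iterating
$\nxt$ leads from every node other than $o$ to~$z$. Therefore the walk from any
node meets the walk from $z$ and ends in $o$ as well. Now (F5) applies.
\end{proof}

\begin{lemma}\label{le:uni2}
If at most $\ell$ swaps make $M^*$ the unique stable matching, then the
\textsc{Partitioned Subgraph Isomorphism} instance has a solution.
\end{lemma}
\begin{proof}
By Observation~\ref{ob:swap}, two entries with at least $\ell$ agents between
them keep their order. So after the swaps, only $w_{\nxt(x)}$ and $w_{\alt(x)}$
can prefer $m_x$ to their partners. Whenever defined, they do so, except possibly
for the woman of a hub. Hence every node $x\ne o$ has $x\to\nxt(x)$ or
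$x\to\alt(x)$. For a switch $x$, the latter requires a swap in the list of~$m_x$.
For a gate $x=x_{t,v}$, it requires that $w_{y_v}$ now prefers $m_{y_v}$
to~$m_x$.

By (F5), the walk from $z$ is a path that ends in~$o$. It does not return to
$z$, so it visits no hub and leaves every menu along an $\alt$-arc. It thus uses
the $\alt$-arcs of $T$ switches and of gates $x_{1,u_1},\dots,x_{T,u_T}$, where
$u_t\in V_{i_t}$ and $\{u_t,u_{t+1}\}\in E(G)$. Let $S=\{u_1,\dots,u_T\}$. The
following swaps are all different:
\begin{itemize}
\item one swap in the list of the man of each of the $T$ switches;
\item for each $t$, a swap of $m_{x_{t,u_t}}$ with $m_{y_{u_t}}$ in the list of
$w_{y_{u_t}}$;
\item for each $u\in S$, a swap involving $d$ in the list of $w_{y_u}$, by
Observation~\ref{ob:swap}.
\end{itemize}
Hence $2T+|S|\le\ell$, that is, $|S|\le h$. The walk in $H$ visits every vertex,
so $S$ has exactly one vertex in each class. It also uses every edge, so $S$ is a
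solution.
\end{proof}

The construction takes polynomial time and $\ell=O(|E(H)|)$. With (F3),
Lemmas~\ref{le:uni1} and~\ref{le:uni2} answer the question of~\cite{BBHN}.

\begin{theorem}\label{th:uni}
\pEU{Swap} is W[1]-hard with respect to $\ell$, even if $M^*$ gives every man his
top choice. Under ETH, it has no $f(\ell)n^{o(\ell/\log\ell)}$-time algorithm.
\end{theorem}

For \Del, it is enough to reanalyze the instance that Boehmer et al.\ built for
\Reor{} \cite[Theorem~6]{BBHN}.

\begin{proposition}\label{pr:del}
\pEU{Delete} is W[2]-hard with respect to $\ell$.
\end{proposition}
\begin{proof}
We reduce from \textsc{Hitting Set} with nonempty sets, which is W[2]-hard with
respect to the solution size $\ell$~\cite{DF}. For each element $z$, the matching
$M^*$ has a pair $\{m_z,w_z\}$ of mutual top choices. For each set $F$, it has
pairs $\{m_F^1,w_F^1\}$ and $\{m_F^2,w_F^2\}$ with
\begin{align*}
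m_F^1&: w_F^1\succ\{w_z:z\in F\}\succ w_F^2\rest, &
w_F^1&: m_F^2\succ m_F^1\rest,\\
m_F^2&: w_F^2\succ w_F^1\rest, & w_F^2&: m_F^1\succ m_F^2\rest.
\end{align*}

Let $X$ be a hitting set, and delete $m_z$ for $z\in X$. What remains of $M^*$ is
stable, as all men have their top choices. All stable matchings assign the same
agents~\cite{GI}. So each of them leaves $w_z$ unassigned for $z\in X$, and each
contains $\{m_z,w_z\}$ for $z\notin X$. Since $m_F^1$ must not block with a woman
$w_z$ with $z\in F\cap X$, he is matched to~$w_F^1$. Then $m_F^2$ is matched to
$w_F^2$, as these two would block otherwise. The stable matching is thus unique.

Conversely, take a solution with unique stable matching $M'\subseteq M^*$. By
stability, $M'$ contains every pair of $M^*$ whose agents both remain. Put $z$
into $X$ if $m_z$ or $w_z$ is deleted, and put one element of $F$ into $X$ if one
of the four agents of $F$ is deleted. Then $|X|\le\ell$. Suppose that $X$ misses
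$F$, and exchange the partners of $m_F^1$ and $m_F^2$ in~$M'$. Then $w_F^1$,
$w_F^2$, and all $w_z$ with $z\in F$ have their top choices. So none of the four
agents of $F$ is in a blocking pair, and we have a second stable matching, a
contradiction.
\end{proof}

\subsection{A Nondeterministic Algorithm}

\begin{theorem}\label{th:member}
\pEU{Swap} parameterized by $\ell$ is in W[1], and hence W[1]-complete.
\end{theorem}
\begin{proof}
We use (F4). In polynomial time, we tabulate the lists and ranks, the number of
pairs blocking $M^*$, and each set $C(a)$ sorted by the preferences of~$a$. We
also compute the successor graph $\Gamma$ of $M^*$, all distances in $\Gamma$,
the number of its cycles, and for each agent the cycle containing it, if any.

Then we guess at most $\ell$ swaps, each given by an agent and a position, and
record the at most $2\ell$ list entries that they change. Let $Z$ be the set of
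the at most $3\ell$ agents who own a modified list or are moved in one. The order
of $b$ and $b'$ in the list of $a$ can change only if $a,b,b'\in Z$. It remains
to test stability and the condition of (F5) in $\ell^{O(1)}$ steps.

\emph{Stability.} Only pairs inside $Z$ can start or stop blocking. We check by
counting that all originally blocking pairs lie inside $Z$, and we check that no
pair inside $Z$ blocks now.

\emph{The new successor graph $\Gamma'$.} For $a\notin Z$, neither $C(a)$ nor its
order changes, so $a$ keeps its outgoing arc, if any. For $a\in Z$, the set
$C(a)\setminus Z$ and its order do not change. So the new favorite of $a$ in
$C(a)$, if there is one, lies in $Z$ or is the first old entry of $C(a)$
outside~$Z$. We find it by inspecting $O(\ell)$ agents.

\emph{Acyclicity.} The graph $\Gamma'$ has a cycle avoiding $Z$ if and only if
$\Gamma$ has one. We test this by counting the cycles of $\Gamma$ that meet~$Z$.
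For $a\in Z$ with an arc $(a,a')$ in $\Gamma'$, let $\pi(a)$ be the first agent of
$Z$ on the walk in $\Gamma$ that starts at $a'$, if there is one. It can be read
off the distance table. Then $\Gamma'$ has a cycle meeting $Z$ if and only if the
partial map $\pi$ on $Z$ has a cycle.
\end{proof}

\section{Conclusion}\label{se:conc}
Together with the results of~\cite{BBHN} for \Del{} and \Add, our bounds
determine the approximability of \CE{} for all five actions. Unless
FPT${}={}$W[1], the best factor is $1$ for \Del, $2$ for \Reor, linear in $n$ for
\Swap{} and \Acc, and unbounded for \Add.

Three questions remain. First, we do not know whether the four hard \CE{}
problems belong to W[1]. Second, for \pEU{Swap} a factor of $\log\ell$ separates
the exponent in Theorem~\ref{th:uni} from that of brute force. Third, we followed
the convention of~\cite{BBHN} that there are equally many men and women. The
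$2$-approximation for \Reor{} depends on it, and the best factor for unbalanced
markets is open.

\end{document}
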